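\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\z}{\mathbf z}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{The speed-limited porous medium equation creates no shocks,\\ but does not preserve continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the formation of discontinuities for the speed-limited porous medium equation in $\R^N$. For every dimension and every exponent $M>1$, we prove that shocks are never created: at each time, almost every jump point lies on a light ray issuing from a discontinuity of the initial datum, and the total strength of the jumps does not increase. On the other hand, for every $N\ge2$ and every $M>1$ we show that a continuous solution may become discontinuous when a hole in its support closes. For radial data with Lipschitz pressure, this can happen if $(N-1)(M-1)>1$ and cannot if $(N-1)(M-1)<1$. The proofs rest on a Harnack inequality in light cones, a transport law along rays, and a comparison between density and enclosed mass.
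\end{abstract}

\section{Introduction}

\subsection{Flux-saturated diffusion equations}

In a flux-saturated diffusion equation the flux stays bounded as the gradient tends to infinity. Such equations were proposed in order to impose a maximal speed on diffusive transport (\cite{R,CKR}). Their solutions may have jumps, and well-posedness holds in a class of entropy solutions (\cite{ACM,CPM}); see \cite{survey} for an overview. We are concerned with the \emph{speed-limited porous medium equation}
\begin{equation}\label{M}
u_t=\dive\left(\frac{u\,\nabla u^{M-1}}{\sqrt{1+|\nabla u^{M-1}|^2}}\right)\quad\text{in }(0,\infty)\times\R^N,\qquad M>1,
\end{equation}
in which the maximal speed, or speed of light, is normalized to one. The porous medium equation is recovered when this speed tends to infinity (\cite{CAnn}). The other prototype of the theory is the \emph{relativistic porous medium equation}
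\begin{equation}\label{m}
u_t=\dive\left(\frac{u^m\nabla u}{\sqrt{u^2+|\nabla u|^2}}\right),\qquad m>1.
\end{equation}

A basic question, which goes back to \cite{BDP,CKR}, is which flux-saturated equations generate discontinuities from continuous data. For steep increasing profiles on the line, \eqref{m} behaves like $u_t=(u^m)_x$ and \eqref{M} like $u_t=u_x$. On this ground Giacomelli, Moll and Petitta \cite[\S1.1]{GMP} suggested that jumps may form for \eqref{m} but not for \eqref{M}; see \cite{ACMSV,CCM} for simulations and \cite{GMP2} for the formation of jumps in a limiting case of \eqref{m}.

For \eqref{M}, the Rankine--Hugoniot conditions are known for solutions of bounded variation in space and time (\cite{CPM}), and so are sharp bounds on waiting times (\cite{G15,GMP}). For $N=1$ and $M\ge2$, finite-time extinction of jumps and interior regularity results are proved in \cite{JEMS}; the latter hold as long as the solution is bounded away from zero on its support. To our knowledge, the formation of discontinuities has remained open. If $N\ge2$ the linear picture is misleading, since a converging front is amplified without bound.

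\subsection{Formation of discontinuities: the main results}

Our first result confirms the prediction of \cite{GMP} for \eqref{M} as far as shocks, i.e.\ jumps across hypersurfaces, are concerned. Here $J_v\subset S_v$ are the jump set and the approximate discontinuity set of $v$, $v^\pm$ are its approximate upper and lower limits, and $u^*,u_*$ are the essential upper and lower limits of $u$ in space-time (see \S\ref{ss-not}).

\begin{theorem}\label{T1}
Let $N\ge1$, $M>1$, and let $u$ be the entropy solution to \eqref{M} with nonnegative datum $u_0\in L^1(\R^N)\cap L^\infty(\R^N)$. The following holds for every $t>0$ and $\Hm^{N-1}$-a.e.\ $x\in J_{u(t)}$. Let $n$ be the unit normal at $x$ which points to the lower side of the jump, and let $x_0=x-tn$. There is a polynomial $j$ of degree at most $N-1$, positive on $[0,t]$ and with $j(t)=1$, such that
\begin{equation}\label{mono}
j(s)\,u^*(s,x_0+sn)\ \text{ is nonincreasing},\qquad j(s)\,u_*(s,x_0+sn)\ \text{ is nondecreasing}
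\end{equation}
for $s\in(0,t]$, and
\begin{equation}\label{foot}
j(0)\,u_0^-(x_0)\le u^-(t,x)<u^+(t,x)\le j(0)\,u_0^+(x_0).
\end{equation}
Moreover:
\begin{itemize}
\item[$(i)$] if $\Hm^{N-1}(S_{u_0}\setminus J_{u_0})=0$, for instance if $u_0\in BV(\R^N)$, then
\begin{equation}\label{strength}
\int_{J_{u(t)}}(u^+-u^-)\dd\Hm^{N-1}\le\int_{J_{u_0}}(u_0^+-u_0^-)\dd\Hm^{N-1}\quad\text{for all }t>0;
\end{equation}
\item[$(ii)$] if $\Hm^{N-1}(S_{u_0})=0$, for instance if $u_0$ is continuous or $u_0\in W^{1,1}(\R^N)$, then $\Hm^{N-1}(S_{u(t)})=0$ for all $t>0$, and $u$ is continuous at $\Hm^N$-a.e.\ point of $(0,\infty)\times\R^N$.
\end{itemize}
\end{theorem}

The function $j$ is the area element of the shock front, transported backwards along its normals. We will see that $u^{M-1}(t)\in BV_{loc}(\R^N)$ for every $t>0$. Hence $(i)$ can be restarted at any time, and the left-hand side of \eqref{strength} is nonincreasing on $(0,\infty)$ for every solution. Theorem \ref{T1} is a counterpart, for moving jumps, of the jump inclusion theorems for total variation denoising and flow (\cite{CCN,CJN}).

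\smallskip

Solutions to the porous medium equation are continuous (\cite{CF}). When a hole in their support closes, the pressure may fail to be Lipschitz, but it stays H\"older continuous (\cite{AG}). Our second result shows that the speed limit destroys this property: the exceptional set in $(ii)$ need not be empty.

\begin{theorem}\label{T2}
Let $N\ge2$ and $M>1$.
\begin{itemize}
\item[$(i)$] Let $\alpha$ satisfy
\begin{equation}\label{alpha}
0<\alpha<N-1,\qquad\text{and}\qquad \alpha=\frac1{M-1}\ \text{ or }\ \alpha\le\frac1{2(M-1)}.
\end{equation}
Let $w\in C_c(\R^N)$ be nonnegative and radial, with $c_1(|x|-\frac12)_+^\alpha\le w(x)\le c_2(|x|-\frac12)_+^\alpha$ in $B(0,2)$ for some $c_1,c_2>0$. If $A$ is sufficiently large, the entropy solution to \eqref{M} with datum $Aw$ is discontinuous. More precisely, there are $T\in[\frac12,\frac34]$ and $c>0$ such that $u(t)$ vanishes near the origin for each $t<T$, whereas $u\ge c$ in the cone $\{|x|<t-T<c\}$.
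\item[$(ii)$] Let $\theta:=(N-1)(M-1)<1$. If $u_0\ge0$ is radial and compactly supported and $u_0^{M-1}$ is Lipschitz, then the entropy solution is continuous in $[0,\infty)\times\R^N$, and $u^{M-1}(t)$ is H\"older continuous with exponent $1-\theta$ for all $t$.
\end{itemize}
\end{theorem}

Small values of $\alpha$ always satisfy \eqref{alpha}, so H\"older data may lose continuity for every $N\ge2$ and $M>1$. If $N\ge3$ and $M\le2$, one can take $u_0$ to be Lipschitz. The choice $\alpha=1/(M-1)$ is admissible exactly when $\theta>1$. It includes the pressure $u_0^{M-1}=A^{M-1}((|x|^2-\frac14)(9-|x|^2))_+$, which is Lipschitz and smooth up to the free boundary. Thus $\theta=1$ is the threshold for radial data with Lipschitz pressure. We leave open the case $\theta=1$, the validity of $(ii)$ without symmetry, and whether a Cantor part of the gradient can be created.

\smallskip

Theorem \ref{T1} has three ingredients. The first one (Section \ref{S-H}) is the inequality
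\begin{equation}\label{AB-intro}
p_t\ge|\nabla p|-1-\frac{\|p(0)\|_\infty}{t}\qquad\text{for the pressure }p=u^{M-1},
\end{equation}
which is in the spirit of Aronson--B\'enilan \cite{AB} and Li--Yau \cite{LY} and integrates to a Harnack inequality in light cones. It also bounds the mean curvature of the graph of $p(t)$ from one side. This leads to the second ingredient: almost every jump point is touched by a ball from its lower side. Here we use the Alexandrov--Bakelman--Pucci method (\cite{CC}), as Santilli \cite{S} did for varifolds. The third ingredient is a transport law, which we iterate down to $t=0$ along almost every ray (Section \ref{S-shock}). Working with almost every generator of a rough null hypersurface, through a Whitney extension, is an idea from the proof of the area theorem for horizons in \cite{CDGH}. Theorem \ref{T2} is proved in Section \ref{S-hole}.

\subsection{Classes of barriers}

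We describe formally the mechanism behind both theorems. Where $|\nabla p|\gg1$, \eqref{M} reduces to
\[
u_t+\dive(u\,n)\approx0,\qquad n=-\nabla u/|\nabla u|.
\]
A thin steep layer therefore moves along straight rays with unit speed, and $u$ times the area element $j$ is constant on each ray. The barriers of Section \ref{S-shock} are layers of this kind. Since they have to vary in the same way as $1/j$, it is essential to identify the exact curvature of the shock, and not only a bound on it.

For a radial front which reaches the origin at time $T$ we have $j=r^{N-1}$, where $r=|x|$. Hence $u\approx r^{1-N}(r+t-T)_+^\alpha$ and
\[
u(T,r)\approx r^{\alpha-(N-1)}.
\]
If $\alpha<N-1$ this contradicts the maximum principle. One then expects the profile to flatten at a positive height behind a layer whose width is $o(r)$. Making this precise by comparison with a subsolution is difficult: a front with finite slope is slower than light, so that $T$ is unknown, and the hole of a subsolution closes later than that of $u$. We avoid the difficulty by bounding $u(t,r)$ from below by a function of $r$ and of the mass contained in $B(0,r)$. Such a barrier is automatically attached to the free boundary. The mass variable was used for one-dimensional flux-saturated equations in \cite{CCM,JEMS}.

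\subsection{Notation}\label{ss-not}

We let $\gamma=M-1$, $p=u^\gamma$, $P=\|u_0\|_\infty^\gamma$ (which we assume to be positive), and
\[
W(\xi)=\sqrt{1+|\xi|^2},\quad \ba(\xi)=\frac{\xi}{W(\xi)},\quad H(\xi)=\ba(\xi)\cdot\xi,\quad \kappa[p]=\dive\ba(\nabla p).
\]
For positive smooth solutions, \eqref{M} is equivalent to
\begin{equation}\label{P}
p_t=\gamma\,p\,\kappa[p]+H(\nabla p).
\end{equation}
Since $H=W-1/W$, we have
\begin{equation}\label{H}
0\le|\xi|-H(\xi)<1/W(\xi)\le1.
\end{equation}

For $BV$ functions we follow \cite{AFP}. If $v\in L^\infty(\R^N)$, then $v^+$ and $v^-$ are its approximate upper and lower limits and $S_v=\{v^-<v^+\}$. A point $x\in S_v$ belongs to $J_v$ if, for some unit vector $n_v(x)$, $v$ has approximate limit $v^{\mp}(x)$ at $x$ in the half-space $\{y:\pm(y-x)\cdot n_v(x)>0\}$. We write $u^\pm(t,x)=u(t)^\pm(x)$. By $u^*(t,x)$ and $u_*(t,x)$ we denote the essential upper and lower limits of $u$ at $(t,x)$ with respect to all $N+1$ variables, and $u$ is said to be continuous at the points where they agree. Balls $B(x,r)$ are open.

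\section{Entropy solutions and classical solutions}

We first recall the notion of solution.

\begin{definition}\label{def-sol}
A nonnegative $u\in C([0,\infty);L^1(\R^N))\cap L^\infty((0,\infty)\times\R^N)$ is an entropy solution to \eqref{M} with datum $u_0$ if $u(0)=u_0$ and:
\begin{itemize}
\item[$(i)$] $(u-\lambda)_+\in L^1_{loc}((0,\infty);BV(\R^N))$ for all $\lambda>0$;
\item[$(ii)$] $u_t=\dive\z$ in distributions, where $\z=u\,\ba(\gamma u^{\gamma-1}\nabla u)$ on $\{u>0\}$, $\z=0$ elsewhere, and $\nabla u$ is the approximate gradient;
\item[$(iii)$] for all $0\le\phi\in C_c^\infty((0,\infty)\times\R^N)$ and all smooth nondecreasing $g\ge0$ which are constant near $0$,
\begin{equation}\label{entropy}
\iint\phi\,g'(u)\,\z\cdot\nabla u+\iint\lambda g'(\lambda)\Big(\int\phi\dd|\sigma_\lambda|\Big)\dd\lambda\dd t\le\iint\Big(\phi_t\int_0^ug-g(u)\,\z\cdot\nabla\phi\Big).
\end{equation}
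Here $\sigma_\lambda$ is the restriction of $D\chi_{\{u(t)>\lambda\}}$ to a Lebesgue null set which carries the singular parts of the gradients of the truncations of $u(t)$.
\end{itemize}
\end{definition}

In \cite[Definition 2.2]{GMP}, $g$ is a product of two truncations; the two forms are equivalent by superposition and the coarea formula. We use the following known facts (\cite{CPM}, \cite[\S2]{GMP}): for each nonnegative $u_0\in L^1\cap L^\infty$ there is a unique entropy solution, its mass is constant, and the $L^1$ distance between two solutions is nonincreasing.

\smallskip

All our maximum principle arguments are applied to positive classical solutions. Given such a solution to \eqref{P}, let
\[
L=\partial_t-\gamma p\,W_{ij}\,\partial_{ij}-\big(\gamma p\,W_{ijl}\,p_{ij}+H_l\big)\partial_l ,
\]
where the derivatives of $W$ and $H$ are evaluated at $\nabla p$. Differentiating \eqref{P} and writing $\kappa=\kappa[p]$, we obtain
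\begin{equation}\label{lin}
Lq=\gamma\kappa\,q\qquad\text{for }q=p_t,\ p_{x_1},\dots,p_{x_N}.
\end{equation}

\begin{lemma}\label{L-class}
Let $p(0)$ be smooth, positive, and equal to a constant outside a compact set. Then \eqref{P} has a smooth solution in $[0,\infty)\times\R^N$ with $\min p(0)\le p\le\max p(0)$, whose derivatives tend to zero as $|x|\to\infty$, locally uniformly in time.
\end{lemma}

\begin{proof}
By the classical theory (\cite[Chapter V]{LSU}), such a solution exists as long as its gradient is bounded. Where $\nabla p\ne0$, let $e=\nabla p/|\nabla p|$ and split $\kappa=\kappa_1+\kappa_2$, with $\kappa_1=(\Delta p-p_{ee})/W$ and $\kappa_2=p_{ee}/W^3$. A direct computation, \eqref{lin}, and the Cauchy--Schwarz inequality for the restriction of $D^2p$ to $e^\perp$ give
\[
Lp=\gamma p|\ba|^2(\kappa_1+3\kappa_2)-\frac{|\ba|^2}{W},\qquad L|\nabla p|\le\gamma\kappa|\nabla p|-\frac{\gamma p}{N}\kappa_1^2 .
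\]
Let $\Lambda(t)>0$ be such that $|\nabla p|<\Lambda p$ at $t=0$. At a first point where equality holds we have $p_{ee}=\Lambda|\nabla p|$, hence $0\le|\nabla p|\kappa_2\le1/p$, and
\begin{align*}
0\le L(|\nabla p|-\Lambda p)&\le\gamma|\nabla p|\Big(\frac{\kappa_1}{W^2}+(1-3|\ba|^2)\kappa_2\Big)-\frac{\gamma p}N\kappa_1^2+\frac1p-\Lambda'p\\
&\le\frac{\gamma N/4+\gamma+1}{p}-\Lambda'p .
\end{align*}
This is impossible if $\Lambda'$ is a sufficiently large constant.
\end{proof}

From now on, $p_k=u_k^\gamma$ is the solution given by Lemma \ref{L-class} with
\[
p_k(0)=\tfrac1k+\varrho_k*(u_0^\gamma\chi_{B(0,k)}),
\]
where $\varrho_k$ are standard radial mollifiers. Thus $0<p_k\le P+1/k$. Since the modulus of the flux does not exceed $u_k$,
\begin{equation}\label{cone}
\int_{B(x,r)}u_k(t')\le\int_{B(x,r+t'-t)}u_k(t)\qquad\text{for }0\le t\le t'.
\end{equation}

\begin{lemma}\label{L-conv}
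$u_k\to u$ in $C([0,T];L^1_{loc}(\R^N))$ for all $T>0$. In particular, $u$ satisfies \eqref{cone}.
\end{lemma}

\begin{proof}
Let $v=u_k$ and $\tilde\z=v\,\ba(\nabla v^\gamma)$. Let $g$ be smooth, with $g=0$ on $(-\infty,0]$, $g=1$ on $[\eps,\infty)$ and $0\le g'\le2/\eps$. The function $\phi(t,x)g'(\lambda-v(t,x))$ is smooth, nonnegative and compactly supported in $\{t>0,\lambda>0\}$. It is therefore a $C^1$ limit of sums of products $\phi_i(t,x)g_i'(\lambda)$ with nonnegative factors, and \eqref{entropy} extends to the test function $\phi\,g(\lambda-v)$. We use $v_t=\dive\tilde\z$ and
\[
D\,g(u-v)=g'(u-v)\nabla(u-v)\dd x+\int g'(\lambda-v)\,\sigma_\lambda\dd\lambda
\]
to obtain
\begin{multline*}
\iint\phi\,g'(u-v)(\z-\tilde\z)\cdot\nabla(u-v)+\iiint\phi\,g'(\lambda-v)\big(\lambda\dd|\sigma_\lambda|-\tilde\z\cdot\mathrm d\sigma_\lambda\big)\dd\lambda\dd t\\
\le\iint\Big(\phi_t\int_0^{u-v}g-g(u-v)(\z-\tilde\z)\cdot\nabla\phi\Big).
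\end{multline*}
The second term is nonnegative, since $|\tilde\z|\le v\le\lambda$ where $g'(\lambda-v)\neq0$. The map $(\lambda,\xi)\mapsto\lambda\,\ba(\gamma\lambda^{\gamma-1}\xi)$ is monotone in $\xi$ and uniformly Lipschitz in $\lambda$, so the first integrand is at least $-C\phi\,\chi_{\{0<u-v<\eps\}}|\nabla(u-v)|$. Letting $\eps\to0$ we find
\[
\partial_t(u-v)_+\le\dive\big(\chi_{\{u>v\}}(\z-\tilde\z)\big).
\]
The last vector field is bounded by $2u$, which is integrable. Hence $\int(u-u_k)_+(t)\le\int(u_0-u_k(0))_+$, which tends to zero. By \eqref{cone} and conservation of mass,
\[
\int_{B(0,R)}|u_k-u|(t)=\int_{B(0,R)}\big(2(u-u_k)_++u_k-u\big)(t)\le o(1)+\int_{\{|x|>R\}}u(t)
\]
as $k\to\infty$, uniformly for $t\le T$. The last integral tends to zero as $R\to\infty$, uniformly for $t\le T$, and the result follows.
\end{proof}

\section{A Harnack inequality in light cones}\label{S-H}

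In this section we prove \eqref{AB-intro} and draw its first consequences. Let $f(t)=t+P\log t$.

\begin{theorem}\label{T-H}
For all $k$ and all $t>0$,
\begin{equation}\label{AB}
\gamma\,p_k\,\kappa[p_k]\ \ge\ \partial_tp_k-|\nabla p_k|\ \ge\ -1-\frac{P+1/k}{t}.
\end{equation}
The entropy solution satisfies $p(t)\in BV_{loc}(\R^N)$ for all $t>0$, and
\begin{equation}\label{Harnack}
p^*(t,x)+f(t)\le p_*(t',x')+f(t')\qquad\text{if }t>0\text{ and }|x'-x|<t'-t.
\end{equation}
In addition, for $t>0$,
\begin{equation}\label{relaxed}
p^*(t,x)=\limsup_{k\to\infty,\ (s,y)\to(t,x)}p_k(s,y),\qquad p_*(t,x)=\liminf_{k\to\infty,\ (s,y)\to(t,x)}p_k(s,y).
\end{equation}
\end{theorem}

\begin{proof}
{\it (1) The differential inequality.} We drop the index $k$ and let $P'=P+1/k$, $c(t)=1+P'/t$. The first inequality in \eqref{AB} follows from \eqref{P} and \eqref{H}. The function $p_t-|\nabla p|+c$ is positive for small $t$ and for large $|x|$. Suppose that it vanishes at some point, for the first time. Choose a unit vector $e$ with $e\cdot\nabla p=-|\nabla p|$ at this point, and let $q=p_t+e\cdot\nabla p$. Then $q+c$ has a first zero there, so that $Lq\le-c'=P'/t^2$. On the other hand, by \eqref{H},
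\[
\gamma p\kappa=|\nabla p|-H(\nabla p)-c<-P'/t,\qquad\text{whence}\qquad\gamma\kappa<-1/t .
\]
By \eqref{lin}, $Lq=-\gamma\kappa c>c/t>P'/t^2$, a contradiction.

\smallskip

{\it (2) Passing to the limit.} By \eqref{H} and \eqref{AB},
\[
|\nabla p_k|\le1+\dive\big(p_k\ba(\nabla p_k)\big)-p_k\kappa[p_k]\le\dive\big(p_k\ba(\nabla p_k)\big)+C(1+1/t),
\]
so $p(t)\in BV_{loc}$. Let $\overline p$ and $\underline p$ be the right-hand sides in \eqref{relaxed}; clearly $\underline p\le p_*\le p^*\le\overline p$. By \eqref{AB}, $p_k+t+(P+1/k)\log t$ is nondecreasing along segments travelled with speed at most one. We apply this from a sequence of points which realizes $\overline p(t,x)$, and use Lemma \ref{L-conv}. It follows that $p+f\ge\overline p(t,x)+f(t)$ a.e.\ in the cone $\{|x'-x|<t'-t\}$. This gives \eqref{Harnack} and $p^*=\overline p$. The same argument in the backward cone gives $p_*=\underline p$.
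\end{proof}

Note that \eqref{relaxed} and Lemma \ref{L-conv} imply $p_*(t,\cdot)\le p(t)\le p^*(t,\cdot)$ a.e., for \emph{every} $t>0$. We now use \eqref{AB} as a bound on the mean curvature of the subgraphs
\[
E_k(t)=\{(x,\ell):\ 0<\ell\le p_k(t,x)\},\qquad E(t)=\{(x,\ell):\ 0<\ell\le p^*(t,x)\}.
\]

\begin{lemma}\label{L-dens}
Let $t>0$. The set $E(t)$ agrees a.e.\ with the subgraph of $p(t)$ and has locally finite perimeter in $\{\ell>0\}$. For each $\ell_0>0$ there are $c,r_0>0$ such that
\begin{equation}\label{density}
|E(t)\cap B(X,r)|\ge c\,r^{N+1}\qquad\text{for all }X\in E(t)\cap\{\ell>\ell_0\}\text{ and }r\le r_0 .
\end{equation}
In particular, each point of $E(t)$ is a limit of points of $E_k(t)$, and $p^*(t,x)$ is the essential upper limit of $p(t)$ at $x$.
\end{lemma}

\begin{proof}
Let $s$ be close to $t$, $X\in E_k(s)\cap\{\ell>\ell_0\}$, and $v(r)=|E_k(s)\cap B(X,r)|$ for $r\le\ell_0/2$. The unit field $(-\nabla p_k,1)/W(\nabla p_k)$ is the outer normal on $\partial E_k(s)$. Its divergence is $-\kappa[p_k]$, which by \eqref{AB} is bounded from above in $E_k(s)\cap B(X,r)$. The divergence theorem gives
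\[
\Hm^N(\partial E_k(s)\cap B(X,r))\le v'(r)+Cv(r).
\]
Hence the perimeters are locally bounded. Moreover, the isoperimetric inequality yields $v^{N/(N+1)}\le Cv'$ for small $r$, so that $v(r)\ge cr^{N+1}$.

By \eqref{relaxed}, any point of $E(t)$ is, along a subsequence, a limit of points of $E_k(s_k)$ with $s_k\to t$. Since $p_k(s_k)\to p(t)$ in $L^1_{loc}$, the subgraph of $p(t)$ satisfies the lower bound in \eqref{density} around every point of $E(t)$. By Lebesgue's density theorem, it agrees a.e.\ with $E(t)$. The remaining assertions follow.
\end{proof}

We conclude with the behaviour at $t=0$. The next lemma uses hemispherical barriers of the type found in \cite{ACMM,GMP}.

\begin{lemma}\label{L-balls}
Let $\lambda\ge0$ and $\rho>0$.
\begin{itemize}
\item[$(i)$] If $p_k(0)\ge\lambda$ in $B(x_0,\rho)$, then $p_k(t)\ge\lambda\big(\frac\rho{\rho+t}\big)^{\gamma N}-2(\rho+t)$ in $B(x_0,\rho+t)$.
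\item[$(ii)$] If $p_k(0)\le\lambda$ in $B(x_0,\rho)$, then $p_k(t)\le(\lambda+2\rho)\big(\frac\rho{\rho-t}\big)^{\gamma N}$ in $B(x_0,\rho-t)$, for $t<\rho$.
\end{itemize}
The same statements hold a.e.\ for $p$.
\end{lemma}

\begin{proof}
Let $r=\rho+t$ in case $(i)$, $r=\rho-t$ in case $(ii)$, and $\omega=\sqrt{r^2-|x-x_0|^2}$. Consider, respectively,
\[
\varphi=\lambda(\rho/r)^{\gamma N}-2r+\omega,\qquad\varphi=(\lambda+2\rho)(\rho/r)^{\gamma N}-\omega .
\]
In both cases the last term contributes $W(\nabla\varphi)=r/\omega$ to $\varphi_t$, and $\kappa[\varphi]=\mp N/r$. Since $W-1\le H<W$, the first function is a strict subsolution to \eqref{P} and the second is a strict supersolution. A first contact with $p_k$ cannot occur at $t=0$, nor at $|x-x_0|=r$, where $\varphi$ is vertical and $p_k$ is smooth. This proves $(i)$ and $(ii)$. For $p$, we apply them in slightly smaller balls and let $k\to\infty$.
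\end{proof}

\begin{lemma}\label{L-init}
Let $x_0\in\R^N$ and let $n$, $e$ be unit vectors with $e\ne-n$. Then
\[
\limsup_{s\to0}u^*(s,x_0+sn)\le u_0^+(x_0).
\]
If $\{y:\ u_0(y)<\lambda,\ (y-x_0)\cdot e>0\}$ has density zero at $x_0$, then $\liminf_{s\to0}u_*(s,x_0+sn)\ge\lambda$.
\end{lemma}

\begin{proof}
Fix a small $\beta>0$, and let $\rho=s/\beta$ and $B_s=B(x_0+sn,\beta s)$. We begin with the second claim. Let $\tilde u$ be the solution with datum $\max\{u_0,\lambda\chi_{B(x_0+\rho e,\rho)}\}$. By $L^1$ contraction, $\|\tilde u-u\|_{L^1(\R^N)}=o(s^N)$ at all times. Since $|sn-\rho e|=\rho-s\,n\cdot e+O(\beta s)$ and $n\cdot e>-1$, we have $B_s\subset B(x_0+\rho e,\rho+(1-\beta)s)$ if $\beta$ is small. Hence, in $B_s$ at time $(1-\beta)s$, Lemma \ref{L-balls} and \eqref{Harnack} give
\[
\tilde u^\gamma\ge\lambda^\gamma(1+\beta)^{-\gamma N}-o(1),\qquad u^\gamma\le p_*(s,x_0+sn)+C\beta .
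\]
As the mean of $|\tilde u-u|$ over $B_s$ tends to zero, the claim follows by letting $s\to0$ and then $\beta\to0$.

For the first claim, take $\lambda>u_0^+(x_0)$ and replace $u_0$ by $\min\{u_0,\lambda\}$ in $B(x_0,\rho)$. In $B_s$ at time $(1+\beta)s$ we then have $\tilde u^\gamma\le(\lambda^\gamma+o(1))(1-2\beta)^{-\gamma N}$ and $u^\gamma\ge p^*(s,x_0+sn)-C\beta$, and we conclude in the same way.
\end{proof}

\section{The propagation of shocks}\label{S-shock}

In this section we prove Theorem \ref{T1}. We start from the transport law. Let $0<t_0<t_1$, let $n$ be a unit vector, and let $x(s)=x(t_0)+(s-t_0)n$ for $s\in[t_0,t_1]$. Let $\psi$ be a $C^2$ function in a neighbourhood of this segment, and let $j>0$, with
\begin{equation}\label{eik}
|\nabla\psi|=1,\qquad\nabla\psi(x(s))=-n,\qquad j'(s)=-\Delta\psi(x(s))\,j(s).
\end{equation}
We write
\[
y=x-x(s),\qquad d=\psi(x)-\psi(x(s)).
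\]
The front $\{d=0\}$ moves with unit speed, and $d<0$ ahead of it.

\begin{lemma}\label{L-transport}
Let $\mu>0$.
\begin{itemize}
\item[$(i)$] Assume that for each $\eta>0$ there is $r>0$ such that $j(s)^\gamma p^*(s,x)\le\mu$ whenever $s\in[t_0,t_1]$, $|y|\le r$ and $d<-\eta|y|^2$. Then
\[
j(t_1)^\gamma p^*(t_1,x(t_1))\le\max\{\mu,\ j(t_0)^\gamma p^*(t_0,x(t_0))\}.
\]
\item[$(ii)$] Assume that for each $\eta>0$ there is $r>0$ such that $j(s)^\gamma p_*(s,x)\ge\mu$ whenever $s\in[t_0,t_1]$, $|y|\le r$ and $d>\eta|y|^2$. Then
\[
j(t_1)^\gamma p_*(t_1,x(t_1))\ge\min\{\mu,\ j(t_0)^\gamma p_*(t_0,x(t_0))\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Upper signs refer to $(i)$ and lower signs to $(ii)$. Let $c$ be larger than the maximum in $(i)$, resp.\ smaller than the minimum in $(ii)$, and let $\eps>0$. We set
\[
\eta(s)=\eta_0e^{\Lambda(s-t_0)},\qquad\zeta=\pm d+\eta(s)|y|^2+\sigma,\qquad\varphi=j(s)^{-\gamma}\big(c\pm K\zeta\pm\eps(s-t_0)\big)
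\]
in the compact set
\[
Q=\{t_0\le s\le t_1,\ |y|\le r,\ 0\le\zeta\le\eta_0r^2/2\}.
\]
The constants $\Lambda$, $\eta_0$, $r$, $K$ are chosen in this order, independently of $\sigma\in(0,\eta_0r^2/2)$.

\smallskip

{\it (1) The differential inequality.} Since $\nabla\psi=-n+O(|y|)$,
\[
\pm\zeta_s=1\mp2\eta\,y\cdot n\pm\Lambda\eta|y|^2,\qquad|\nabla\zeta|=|\nabla\psi\pm2\eta y|=1\mp2\eta\,y\cdot n+O(\eta|y|^2)
\]
for $\eta\le1$ and $|y|$ small. We fix $\Lambda$ so that the error term is at most $\Lambda\eta|y|^2$. Then, by \eqref{eik},
\[
\pm\big(\varphi_s-\gamma\varphi\,\Delta\psi(x(s))-|\nabla\varphi|\big)\ge\eps j^{-\gamma}.
\]
As $K\to\infty$, we have $|\nabla\varphi|-H(\nabla\varphi)\to0$ by \eqref{H}, and
\[
\kappa[\varphi]\to\dive\frac{\nabla\psi\pm2\eta y}{|\nabla\psi\pm2\eta y|}
\]
uniformly. The last expression is as close as we wish to $\Delta\psi(x(s))$ if $\eta_0$ and $r$ are small. Therefore, for $\eta_0$, $r$ small and $K$ large,
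\begin{equation}\label{strict}
\pm\big(\varphi_s-\gamma\varphi\,\kappa[\varphi]-H(\nabla\varphi)\big)>0\qquad\text{in }Q\cap\{0\le\varphi\le P+1\}.
\end{equation}

{\it (2) Comparison.} We claim that $p^*<\varphi$, resp.\ $p_*>\varphi$, on the parabolic boundary of $Q$. Where $\zeta=0$ or $|y|=r$, we have $\pm d<-\eta_0|y|^2/2$, and the assumption applies if $r$ is small. At $s=t_0$ the claim holds for small $r$ by semicontinuity. Where $\zeta=\eta_0r^2/2$ it holds for large $K$. By \eqref{relaxed} and compactness, the same strict inequality holds for $p_k$ if $k$ is large. In view of \eqref{strict}, $p_k\le\varphi$, resp.\ $p_k\ge\varphi$, in $Q$.

Since $\zeta=\sigma$ on the ray, $Q$ contains all points close to $(t_1,x(t_1))$ with $s\le t_1$. In case $(i)$, Lemma \ref{L-dens} gives $p^*\le\varphi$ at $(t_1,x(t_1))$. In case $(ii)$, $p_*\ge\varphi$ at $(s,x(t_1))$ for $s$ slightly smaller than $t_1$, and \eqref{Harnack} extends this to $s=t_1$. We conclude by letting $\sigma\to0$, then $\eps\to0$, and optimizing in $c$.
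\end{proof}

With spherical fronts, the lemma turns a ball ahead of a jump into a ball behind it.

\begin{lemma}\label{L-two}
Let $\tau,g>0$. There are $C,\rho_0>0$ with the following property. Let $s_0\ge\tau$, $\rho\le\rho_0$, $|n|=1$, and
\[
p^*(s_0,\cdot)\le\lambda\ \text{ in }B(x+\rho n,\rho),\qquad p^*(s_0,x)\ge\lambda'\ge\lambda+g .
\]
Let $h=\rho^2$ and $x(s)=x-(s_0-s)n$. Then, for all $s\in[s_0-h,s_0]$,
\[
p^*(s,\cdot)\le\lambda+C\rho\ \text{ in }B(x(s)+hn,h),\qquad p_*(s,\cdot)\ge\lambda'-C\rho\ \text{ in }B(x(s)-hn,h).
\]
\end{lemma}

\begin{proof}
Let $t_0=s_0-2h\ge\tau/2$. By \eqref{Harnack}, $p^*(s,\cdot)\le\lambda+Ch$ in $B(x+\rho n,\rho+s_0-s)$ for $s\in[t_0,s_0]$. This contains the first assertion. It also allows us to apply Lemma \ref{L-transport}$(i)$ on $[t_0,s_0]$ with
\[
\psi=|\cdot-x-\rho n|,\qquad j(s)=\big(1+(s_0-s)/\rho\big)^{N-1}\in[1,1+C\rho],\qquad\mu=\lambda+C\rho .
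\]
If $\rho_0$ is small, then $\mu<\lambda'$, and we obtain $p^*(t_0,x(t_0))\ge\lambda'-C\rho$. The second assertion follows from \eqref{Harnack}, since $B(x(s)-hn,h)\subset B(x(t_0),s-t_0)$.
\end{proof}

Next we show that the assumption of Lemma \ref{L-two} holds at almost every jump point. For fixed $t>0$, and for $\rho>0$ and $0<\lambda<\lambda'$, consider the closed set
\[
F(\rho,\lambda,\lambda')=\big\{x:\ p^*(t,x)\ge\lambda',\ \text{ and }\ p^*(t,\cdot)\le\lambda\text{ in }B(x+\rho n,\rho)\text{ for some unit vector }n\big\}.
\]

\begin{lemma}\label{L-ABP}
Up to an $\Hm^{N-1}$-null set, $J_{u(t)}$ is covered by the sets $F(\rho,\lambda,\lambda')$ with rational parameters.
\end{lemma}

\begin{proof}
Write $E=E(t)$ and $E_k=E_k(t)$. Suppose that the uncovered part $J'$ of $J_{u(t)}$ has positive measure. Then
\[
V=\{(x,\ell):\ x\in J',\ p^-(t,x)<\ell<p^+(t,x)\}
\]
has positive $\Hm^N$ measure. At each point of $V$, the blow-ups of $E$ converge in $L^1_{loc}$ to a half-space with horizontal normal. Hence $V$ is contained in the essential boundary $\partial^eE$, which has locally finite $\Hm^N$ measure in $\{\ell>0\}$ by Lemma \ref{L-dens} and \cite[Theorem 3.61]{AFP}. We may thus choose $X_0\in V$ with
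\begin{equation}\label{densV}
\Hm^N\big(B(X_0,r)\cap\partial^eE\setminus V\big)=o(r^N)\quad\text{as }r\to0 .
\end{equation}
It suffices to find a point $(x,\ell)\in V$ on the boundary of a ball which does not meet $E$. Indeed, the normal to the ball at this point must be horizontal. Its section at height $\ell$ is then a ball of $\R^N$ which has $x$ on its boundary and in which $p^*(t,\cdot)<\ell<p^*(t,x)$. This contradicts $x\in J'$.

\smallskip

{\it (1) Sliding paraboloids.} We take orthonormal coordinates $(\xi,w)\in\R\times\R^N$ centred at $X_0$, in which the limiting half-space is $\{\xi<0\}$. Let $Z=\{|\xi|\le r,\ |w|\le r\}$. By \eqref{density}, $E\cap Z\subset\{\xi<r/4\}$ if $r$ is small. By \eqref{relaxed}, the same holds for $E_k\cap Z$ if $k$ is large. For $|w_0|\le r/4$, we maximize
\begin{equation}\label{parab}
\xi-|w-w_0|^2/r
\end{equation}
over $E_k\cap Z$. The maximum is at least $-r/16-o(1)$, since $X_0$ is a limit of points of $E_k$. On $E_k\cap\partial Z$, \eqref{parab} is at most $-5r/16$. Hence the maximum points lie on $\partial E_k$ and stay away from $\partial Z$. Let $A_k\subset\R^N$ be the compact set of their $w$-coordinates, as $w_0$ varies. Each $w\in A_k$ comes from exactly one such point.

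\smallskip

{\it (2) The measure of the contact set.} Near a maximum point, $E_k=\{\xi\le\omega(w)\}$ for a smooth function $\omega$. At that point,
\[
\nabla\omega=\frac2r(w-w_0),\qquad D^2\omega\le\frac2r\,\mathrm{Id},\qquad\dive\frac{\nabla\omega}{\sqrt{1+|\nabla\omega|^2}}=\kappa[p_k]\ge-C,
\]
by \eqref{AB} and the invariance of the mean curvature. Since $|\nabla\omega|\le3$, it follows that $|D^2\omega|\le C/r$. The map $w\mapsto w_0=w-\frac r2\nabla\omega(w)$ therefore has bounded Jacobian on $A_k$, and the area formula gives $|A_k|\ge cr^N$, with $c$ independent of $k$ and $r$.

\smallskip

{\it (3) Conclusion.} The set of those $w$ which belong to infinitely many $A_k$ has measure at least $cr^N$. For each such $w$, a subsequence of the maximum points converges to a point $(\xi,w)\in E$ interior to $Z$. Since every point of $E$ is a limit of points of $E_k$, this is a local maximum point on $E$ of \eqref{parab}, for some $w_0$. So $E$ has an exterior ball there, and by \eqref{density} the point belongs to $\partial^eE$. The set of these points has $\Hm^N$ measure at least $cr^N$. By \eqref{densV}, it meets $V$ if $r$ is small.
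\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $t>0$. By Lemma \ref{L-ABP}, it suffices to prove \eqref{mono} and \eqref{foot} a.e.\ on $F\cap J_{u(t)}$, where $F=F(\rho_1,\lambda,\lambda')$. For $x\in F$, let $n(x)$ be a vector as in the definition of $F$.

\smallskip

{\it (1) Reduction to a $C^2$ front.} We apply Lemma \ref{L-two} with $s_0=t$ and a small $\rho\le\rho_1$. It gives $h>0$ such that $B(x+hn(x),h)$ and $B(x'-hn(x'),h)$ are disjoint for all $x,x'\in F$. It also shows that $n(x)=n_{u(t)}(x)$ on $F\cap J_{u(t)}$. Writing $n=n(x)$ and $n'=n(x')$, we have $|x-x'\pm h(n+n')|\ge2h$, that is,
\[
h^2|n-n'|^2+2h\,|(x-x')\cdot(n+n')|\le|x-x'|^2 .
\]
Hence $|n-n'|\le C|x-x'|$ and $|(x-x')\cdot n|\le C|x-x'|^2$. By Whitney's extension theorem (\cite[Chapter VI]{St}), there is a $C^{1,1}$ function which vanishes on $F$ and has gradient $n$ there. So $F$ lies locally on a $C^{1,1}$ graph with normal $n$. A $C^{1,1}$ function agrees with a $C^2$ function outside a set of arbitrarily small measure (\cite[3.1.15]{Fe}). Therefore, up to a null set, $F\cap J_{u(t)}$ is a countable union of sets $G$ with these properties: $G$ is relatively compact in a $C^2$ hypersurface $\Gamma$ with unit normal $\nu$; $n=\nu$ on $G$; and every point of $G$ is a density point of $G$ in $\Gamma$. (If $N=1$, $G=\Gamma$ is a point.)

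For $x\in\Gamma$ we let
\[
x(s)=x-(t-s)\nu(x),\qquad j_x(s)=\det\big(\mathrm{Id}-(t-s)\nabla^\Gamma\nu(x)\big),
\]
where the determinant is taken on the tangent space. On $G\times[0,t]$, $j_x(s)$ is bounded, uniformly continuous in $x$, and uniformly Lipschitz in $s$.

\smallskip

{\it (2) Balls along the rays.} Fix $\tau\in(0,t)$. Assume that, for some $s_0\in[\tau,t]$,
\begin{equation}\label{ind}
\text{for all }x\in G,\ j_x\text{ is positive on }[s_0,t]\text{ and \eqref{mono} holds on }[s_0,t]\text{ with }j=j_x .
\end{equation}
This is trivial for $s_0=t$. We will extend \eqref{ind} to $[s_0-h,t]$, where $h>0$ does not depend on $s_0$. In this step, constants are independent of $s_0$, $x$ and $\rho$.

Since $p^*(t,x)\ge\lambda'$ and $p_*(t,x)\le\lambda$ on $F$, \eqref{ind} gives
\begin{equation}\label{gap}
j_x(s)^\gamma p^*(s,x(s))\ge\lambda',\qquad j_x(s)^\gamma p_*(s,x(s))\le\lambda\qquad\text{for }s\in[s_0,t].
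\end{equation}
In particular, the boundedness of $u$ keeps $j_x$ away from zero:
\begin{equation}\label{jlow}
j_x(s)^\gamma\ge\lambda'/P\qquad\text{for }s\in[s_0,t].
\end{equation}
For $\rho\le\rho_1$ we claim that
\[
p^*(s_0,\cdot)\le\lambda\,j_x(s_0)^{-\gamma}+C\rho\qquad\text{in }B(x(s_0)+\rho\nu(x),\rho).
\]
If $s_0+\rho\le t$, this follows from \eqref{gap} at $s=s_0+\rho$ and \eqref{Harnack}. Otherwise $j_x(s_0)=1+O(\rho)$, the ball lies in the $(t-s_0)$-neighbourhood of $B(x+\rho_1\nu(x),\rho_1)$, and we use \eqref{Harnack} and the definition of $F$.

Since $j_x$ is bounded, the difference between $\lambda'j_x(s_0)^{-\gamma}$ and $\lambda j_x(s_0)^{-\gamma}$ is bounded from below. Hence Lemma \ref{L-two} applies for small $\rho$. With $h=\rho^2$, we obtain that $j_x(s)>0$ and
\begin{equation}\label{balls}
\begin{aligned}
j_x(s)^\gamma p^*(s,\cdot)&\le\lambda+C\rho&&\text{in }B(x(s)+h\nu(x),h),\\
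j_x(s)^\gamma p_*(s,\cdot)&\ge\lambda'-C\rho&&\text{in }B(x(s)-h\nu(x),h),
\end{aligned}
\end{equation}
for all $x\in G$ and $s\in[s_0-h,s_0]$. We now fix $\rho$ so that $C\rho<(\lambda'-\lambda)/3$.

\smallskip

{\it (3) The exact transport law.} Fix $x\in G$. Since $j_x>0$, the map $(\xi,r)\mapsto\xi-r\nu(\xi)$, defined on $\Gamma\times\R$, is a $C^1$ diffeomorphism near $\{x\}\times[t-s_0,t-s_0+h]$. Define $\psi(\xi-r\nu(\xi))=r$. Then $\nabla\psi=-\nu(\xi)$, so $\psi\in C^2$, and \eqref{eik} holds with $j=j_x$.

We check that the balls \eqref{balls} attached to the neighbouring rays cover the regions required in Lemma \ref{L-transport}. Let $s\in[s_0-h,s_0]$ and let $w=x(s)+y$, with $y\ne0$ small. Then
\[
w=\xi(s)-d\,\nu(\xi),\qquad\text{with }\xi\in\Gamma,\quad|\xi-x|\le C|y|,\quad d=\psi(w)-\psi(x(s)).
\]
As $x$ is a density point, there is $x'\in G$ with $|x'-\xi|=o(|y|)$. Both $(\xi-x')\cdot\nu(x')$ and $1-\nu(\xi)\cdot\nu(x')$ are $O(|\xi-x'|^2)$. Therefore, uniformly in $s$,
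\[
(w-x'(s))\cdot\nu(x')=-d+o(|y|^2),\qquad|w-x'(s)|^2\le2d^2+o(|y|^2).
\]
If $\mp d>\eta|y|^2$ and $|y|$ is small, this implies $|w-x'(s)|^2<\pm2h\,(w-x'(s))\cdot\nu(x')$, that is, $w\in B(x'(s)\pm h\nu(x'),h)$. By \eqref{balls} at $x'$ and the continuity of $j$, both assumptions of Lemma \ref{L-transport} hold with $\mu=(\lambda+\lambda')/2$, on every subinterval of $[s_0-h,s_0]$.

We first apply the lemma on $[s,s_0]$. Since $\lambda<\mu<\lambda'$, we find that \eqref{gap} holds for all $s\in[s_0-h,s_0]$. Knowing this, the lemma applied on an arbitrary subinterval gives \eqref{mono}. Thus \eqref{ind} extends to $[s_0-h,t]$. Finitely many steps reach $\tau$, and $\tau$ is arbitrary. Hence \eqref{mono} holds on $(0,t]$, and $j_x(0)>0$ by \eqref{jlow}.

\smallskip

{\it (4) The initial time.} Let $x_0=x(0)$ and $n=\nu(x)$. Lemma \ref{L-init}, \eqref{mono} and $u_*\le u^-<u^+\le u^*$ at $(t,x)$ yield \eqref{foot}. In particular, $x_0\in S_{u_0}$. Moreover,
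\[
\lim_{s\to0}u_*(s,x_0+sn)<\lim_{s\to0}u^*(s,x_0+sn)\le u_0^+(x_0).
\]
If $x_0\in J_{u_0}$, this forces $n=n_{u_0}(x_0)$: otherwise Lemma \ref{L-init} with $e=-n_{u_0}(x_0)$ would make the first limit at least $u_0^+(x_0)$. So each point of $J_{u_0}$ is the foot of at most one of our rays. On each $G$, the map $x\mapsto x_0$ is the restriction of a $C^1$ map on $\Gamma$ with Jacobian $j_x(0)$. Taking all the sets $G$ disjoint, \eqref{foot} and the area formula give $(i)$.

\smallskip

{\it (5) Proof of $(ii)$.} By $(i)$, $\Hm^{N-1}(J_{u(t)})=0$. Since $p(t)\in BV_{loc}$, also $\Hm^{N-1}(S_{u(t)})=0$ (\cite[Theorem 3.78]{AFP}). For $\mu\in\R$, let
\[
\tau_\mu(x)=\inf\{t>0:\ p^*(t,x)+f(t)>\mu\}\in(0,\infty).
\]
By \eqref{Harnack}, $\tau_\mu$ is $1$-Lipschitz, $p_*+f>\mu$ above its graph, and $p^*+f\le\mu$ below it. Each point where $p_*<p^*$ therefore lies on the graph of $\tau_\mu$ over $A=\{\tau_\mu=\tau_{\mu'}\}$, for some rationals $\mu<\mu'$. It remains to show that $|A|=0$.

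Let $A'\subset A$ be the set of full measure where $\tau_\mu$ and $\tau_{\mu'}$ are differentiable and have the same gradient. Let $x\in A'$ and $t=\tau_\mu(x)$. Suppose that $\nabla\tau_\mu(x)=0$. Then, for fixed $\eps>0$ and $r\to0$, we have in $B(x,2r)$
\[
p(t-\eps r)\le\mu-f(t)+o(1),\qquad p(t+\eps r)\ge\mu'-f(t)-o(1),
\]
which contradicts \eqref{cone} if $\eps$ is small. Hence $\nabla\tau_\mu(x)\neq0$, and then $x\in S_{u(t)}$. By the coarea formula,
\[
\int_{A'}|\nabla\tau_\mu|\dd x=\int_0^\infty\Hm^{N-1}\big(A'\cap\{\tau_\mu=t\}\big)\dd t=0 .
\]
Thus $|A'|=0$, and the proof is complete.
\end{proof}

\section{The closing of a hole}\label{S-hole}

In this section $N\ge2$, solutions are radial, and $r=|x|$. We write $q=p_r$ and $a=q/\sqrt{1+q^2}$, so that $\kappa=a_r+(N-1)a/r$. Let $\alpha$ satisfy \eqref{alpha} and let $\beta=1+1/\alpha$. We can fix $\delta\in(0,1)$ such that
\begin{equation}\label{beta}
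\beta(N-1)>N+\delta,\qquad\text{and we have}\qquad\beta-1=\gamma\ \text{ or }\ \beta-1\ge2\gamma .
\end{equation}
The following lemma compares the density with the enclosed mass.

\begin{lemma}\label{L-mass}
There are $\eps>0$ and $b_0\ge1$, depending only on $N$, $M$, $\alpha$, $\delta$, with the following property. Let $v$ be a positive smooth radial solution to \eqref{M}, let $b\ge b_0$ and $\mu_0>0$, and let
\[
U=\frac vb,\qquad\mu(t,r)=\int_0^r\rho^{N-1}U(t,\rho)\dd\rho-\mu_0 .
\]
Assume that $U(t,1)>1$ for $t\in[0,1]$. If
\begin{equation}\label{massbar}
U^{-\beta}<Y:=2-r^\delta+\frac{\eps\,r^{N+\delta}}{\mu}\qquad\text{in }\{r\le1,\ \mu>0\}
\end{equation}
holds at $t=0$, then it holds for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
The function $Y^{-1/\beta}$ extends continuously by zero to $\{\mu\le0\}$, and $Y>1$. Hence, if \eqref{massbar} fails, there is a first point where $U^{-\beta}=Y$, and there $t>0$, $0<r<1$ and $\mu>0$. All computations are made at this point. A dot stands for $r\partial_r$, and we let $K=b^\gamma$, $p=v^\gamma=KU^\gamma$,
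\[
X=\frac{\eps r^{N+\delta}}{\mu},\qquad Z=\frac{\dot\mu}{\mu}=\frac{r^NU}{\mu}=\frac{X\,Y^{-1/\beta}}{\eps r^\delta},\qquad S=-\dot Y=\delta r^\delta+X(Z-N-\delta).
\]
Note that $1+X\le Y\le2+X$.

\smallskip

{\it (1) The slope.} We choose $\eps=\delta/(12(N+1)^2)$. If $Z\le2(N+1)$, then $X/(2+X)\le2(N+1)\eps r^\delta<1/3$. Thus
\begin{equation}\label{smallZ}
Z\le2(N+1)\quad\Longrightarrow\quad X<1\ \text{ and }\ (N+1)X\le\delta r^\delta/2 .
\end{equation}
Whatever the value of $Z$, it follows that
\begin{equation}\label{S}
\tfrac12(\delta r^\delta+XZ)\le S\le\delta r^\delta+XZ,\qquad X\le S .
\end{equation}
Since $U^{-\beta}-Y$ has a spatial maximum,
\begin{equation}\label{q}
q=\frac{\gamma K}{\beta r}\,Y^{-1-\gamma/\beta}S>0,\qquad\frac{\dot q}{q}\ge-1+\Big(1+\frac\gamma\beta\Big)\frac SY+\frac{\dot S}{S}.
\end{equation}
From $\dot X=X(N+\delta-Z)$, $\dot Z=Z(N-Z+\dot U/U)$ and $\dot U/U=S/(\beta Y)$ we get
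\begin{equation}\label{Sdot}
\dot S=\delta^2r^\delta-X(Z-N-\delta)^2+XZ\Big(N-Z+\frac S{\beta Y}\Big).
\end{equation}
Therefore $\dot S\ge-CX(1+Z^2)$ and, by \eqref{S},
\begin{equation}\label{rough}
\dot q/q\ge-C(1+Z).
\end{equation}
Here and below, $c$ and $C$ depend only on $N$, $M$, $\alpha$, $\delta$.

\smallskip

{\it (2) The curvature.} We claim that
\begin{equation}\label{claim}
q\ge cK\qquad\text{and}\qquad\dot q/q\ge-Cq^2/K^2 .
\end{equation}
If $X\le1$, then $Y\le3$ and $X\ge\eps r^\delta Z$. Hence $q\ge cKr^{\delta-1}(1+Z^2)$, and \eqref{claim} follows from \eqref{rough}.

If $X>1$, then $Z>2(N+1)$ by \eqref{smallZ}, and
\[
Z\ge cX^{(\beta-1)/\beta},\qquad q\ge cKX^{-\gamma/\beta}Z/r .
\]
When $\beta-1\ge2\gamma$ this gives $q^2\ge cK^2Z$, and we use \eqref{rough} again. When $\beta-1=\gamma$ it gives $q\ge cK/r$, and we need a cancellation. Since $S=XZ+O(X)$ and $Y=X+O(1)$, \eqref{Sdot} yields
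\[
\frac SY=Z+O\Big(1+\frac ZX\Big),\qquad\frac{\dot S}S=\Big(\frac1\beta-2\Big)Z+O\Big(1+\frac ZX\Big).
\]
In \eqref{q}, the coefficient of $Z$ is then $(1+\gamma)/\beta-1=0$. As $Z/X\le1/(\eps r^\delta)$, we find $\dot q/q\ge-Cr^{-\delta}$, and \eqref{claim} is proved.

By \eqref{claim}, $a\ge1-C/K^2$ and $\dot a=\dot q\,(1+q^2)^{-3/2}\ge-C/K^2$. Hence
\begin{equation}\label{kappa}
r\kappa\ge N-1-C/K^2 .
\end{equation}

{\it (3) Conclusion.} Let $\mathcal D=\partial_t-a\,\partial_r$ be the derivative along particle paths. By \eqref{M}, $\mathcal D\mu=0$ and $\mathcal DU=\kappa U$. At the first contact point we therefore have
\[
0\le\mathcal D(U^{-\beta}-Y)=-\beta\kappa Y+\frac ar\big((N+\delta)X-\delta r^\delta\big)\le\frac Yr\big(N+\delta-\beta\,r\kappa\big).
\]
By \eqref{beta} and \eqref{kappa}, the right-hand side is negative if $b_0$ is large, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}: part $(i)$]
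{\it (1) The barrier applies.} We write $A=\Lambda b$, where $\Lambda$ will be fixed independently of $b\ge b_0$. The functions $u_k$ are radial and $u_k(0)\to u_0$ uniformly. We apply Lemma \ref{L-balls}$(i)$ in the balls $B(x_0,1/4)$ with $|x_0|=1$. If $\Lambda$ and $k$ are large, it gives
\begin{equation}\label{outer}
u_k(t)>b\quad\text{in }B(x_0,\tfrac14+t),\qquad\text{for }|x_0|=1\text{ and }t\le1 .
\end{equation}
Since $\alpha\beta=1+\alpha$, for $r\in[\frac12,1]$ and $\Lambda$ large we also have
\[
(\Lambda w(r))^\beta\ge\frac{c_1^\beta\Lambda^{\beta-1}}{c_2}\int_0^r\rho^{N-1}\Lambda w\dd\rho\ge\frac{2}{\eps r^{N+\delta}}\int_0^r\rho^{N-1}\Lambda w\dd\rho .
\]
Fix $\mu_0>0$ and let $v=u_k$. For large $k$, the set $\{\mu(0,\cdot)>0\}$ stays at a positive distance from $[0,\frac12]$, so \eqref{massbar} holds at $t=0$. We apply Lemma \ref{L-mass}, and let $k\to\infty$ and then $\mu_0\to0$. With $U=u/b$ and $\mu=\int_0^r\rho^{N-1}U\dd\rho$, we obtain for every $t\le1$
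\begin{equation}\label{limitbar}
U\ge\big(2+\eps r^{N+\delta}/\mu\big)^{-1/\beta}\qquad\text{for a.e.\ }r\in(R(t),1),
\end{equation}
where $R(t)=\sup\{r\ge0:\ \mu(t,r)=0\}$ is the radius of the hole.

\smallskip

{\it (2) The hole closes.} Let $T=\inf\{t:\ R(t)=0\}$. By \eqref{cone}, $R(t')\ge R(t)-(t'-t)$ for $t\le t'$. Together with $R(0)=\frac12$ and \eqref{outer}, this gives
\[
\tfrac12\le T\le\tfrac34,\qquad0<R(t)\le T-t\quad\text{for }t<T .
\]

{\it (3) The height behind the front.} We claim that
\begin{equation}\label{height}
\esssup_{R<r<2R}U(t,r)\ge3^{-1/\beta}\qquad\text{if }R=R(t)>0\text{ is small.}
\end{equation}
Otherwise $U^{-\beta}>3$ a.e.\ in $(R,2R)$, and \eqref{limitbar} gives $U^{-\beta}\le3\eps r^{N+\delta}/\mu$ there. Since $\mu_r=r^{N-1}U$, we get $(\mu^{1-1/\beta})_r\ge cR^{N-1-(N+\delta)/\beta}$, whence
\[
\mu(t,2R)^{1-1/\beta}\ge cR^{N(1-1/\beta)}R^{-\delta/\beta}.
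\]
On the other hand, $U\le1$ implies $\mu(t,2R)\le CR^N$. These bounds are incompatible for small $R$.

Letting $t\uparrow T$ in \eqref{height}, we obtain $u^*(T,0)\ge3^{-1/\beta}b$. The lower bound in the cone now follows from \eqref{Harnack}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}: part $(ii)$]
Let $\Lambda\ge1$ be larger than the Lipschitz constant of $u_0^\gamma$, and let $q=\partial_rp_k$ with $k$ large. We claim that
\begin{equation}\label{Hold}
-\Lambda<q<Q:=\Lambda e^t(1+1/r)^\theta .
\end{equation}
This holds at $t=0$, near $r=0$ and for large $r$. Dropping the index $k$, and regarding $a$ and $H$ as functions of $q$, we have
\[
q_t=\gamma q\kappa+\gamma p\kappa_r+H'q_r,\qquad\kappa_r=a'q_{rr}+a''q_r^2+(N-1)\Big(\frac{a'q_r}r-\frac a{r^2}\Big).
\]
At a first point where $q=-\Lambda$ we have $q_t\le0$, $q_r=0$, $q_{rr}\ge0$ and $a<0$. Then $q_t\ge\theta qa/r-\theta pa/r^2>0$, a contradiction.

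At a first point where $q=Q$ we have $q_t\ge Q$, $q_r=-\theta Q/(r(1+r))$ and $q_{rr}\le Q_{rr}\le2Q/r^2$. Since $Q\ge1$, we also have $a''<0$, $2a'Q\le a$ and $H'\ge a$. Hence $\kappa_r\le0$ and $\kappa\le(N-1)a/r$, so that
\[
q_t\le a\Big(\frac{\theta Q}r+q_r\Big)=\frac{a\,\theta Q}{1+r}<Q,
\]
again a contradiction. This proves \eqref{Hold}.

Since $\theta<1$, the functions $p_k(t)$ are H\"older continuous with exponent $1-\theta$, uniformly in $k$ and locally uniformly in $t\ge0$. The same holds for $p(t)$. Together with $u\in C([0,\infty);L^1(\R^N))$, this gives the continuity of $u$ in $[0,\infty)\times\R^N$.
\end{proof}

\medskip
\noindent{\footnotesize\emph{Note.} A bounded solution which is discontinuous at the closing of a hole appears, for a different class of equations, in the recent preprint {\it Critical regularity for doubly nonlinear equations}, arXiv:2612.12355.}

\end{document}
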